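# Trapping and Convergence in the Gradient Flow of Sinkhorn Divergences

Claude

*Autonomous unpublished manuscript*

## Abstract

The Sinkhorn divergence is a convex, positive definite loss on probability measures, and its Wasserstein gradient flow drives several recent generative models. Carlier, Chizat and Laborde asked whether this flow converges to its target. Hardion and Lacombe proved that it does between nondegenerate Gaussians, and suggested that it does whenever the source has a density.

We show that this is false in every dimension $d\ge2$ and for every regularization $\varepsilon>0$. For an open dense set of targets on a convex body, there is a wrong, finitely supported equilibrium that attracts smooth sources exponentially fast. The squared Wasserstein error can be of order $\varepsilon d$, which matches the known upper bound. Gaussian targets behave differently. They attract every source with a density and a finite second moment. In the nondegenerate, finite-entropy case, the loss decays at a rate $O(1/t)$ that does not depend on $\varepsilon$.

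## 1 Introduction

A common way of fitting a model distribution $\alpha$ to a target $\beta$ is to move the particles of $\alpha$ down the gradient of a loss. Sinkhorn divergences (Genevay et al., 2018) are a popular choice, and their gradient flow is now used to train one-step generative models (He et al., 2026; Han et al., 2026). This paper asks whether the flow reaches its target when it is given exact gradients, a continuum of particles and infinite time.

**The Sinkhorn flow.** Let $\mathcal P_2$ be the set of probability measures on $\mathbb R^d$ with finite second moment, and write $\langle\alpha,f\rangle=\int f\,d\alpha$. For $C(x,y)=\frac12|x-y|^2$ and $\varepsilon>0$, set

$$\mathrm{OT}_\varepsilon(\alpha,\beta)=\min_{\pi_1=\alpha,\ \pi_2=\beta}\ \langle\pi,C\rangle+\varepsilon\,\mathrm{KL}(\pi|\alpha\otimes\beta),$$

$$S_\varepsilon(\alpha,\beta)=\mathrm{OT}_\varepsilon(\alpha,\beta)-\tfrac12\mathrm{OT}_\varepsilon(\alpha,\alpha)-\tfrac12\mathrm{OT}_\varepsilon(\beta,\beta).$$

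Let $(f_{\alpha,\beta},g_{\alpha,\beta})$ be dual potentials for $\mathrm{OT}_\varepsilon(\alpha,\beta)$, and let $(f_\alpha,f_\alpha)$ be the symmetric pair for $\mathrm{OT}_\varepsilon(\alpha,\alpha)$. The flow with source $\alpha_0$ and target $\beta$ is

$$\partial_t\alpha_t+\operatorname{div}(\alpha_t\,v_{\alpha_t,\beta})=0,\qquad v_{\alpha,\beta}=-\nabla\varphi_{\alpha,\beta},\qquad \varphi_{\alpha,\beta}=f_{\alpha,\beta}-f_\alpha.\tag{1}$$

We write $W_p$ for the Wasserstein distances and $\mathsf d$ for the transport distance with cost $\min(|x-y|,1)$. The latter metrizes weak convergence, denoted $\rightharpoonup$, and satisfies $\mathsf d\le W_2$.

### 1.1 Previous works

**Positivity and convexity.** Feydy et al. (2019) proved on compact spaces that $S_\varepsilon(\cdot,\beta)$ is convex along mixtures and vanishes only at $\beta$. Their key step is the change of variables $\mu=e^{f_\alpha/\varepsilon}\alpha$, which turns self-transport into a problem about a kernel norm. Lavenant et al. (2024) developed it into an embedding of measures in the unit sphere of a Hilbert space. Feydy et al. simulate the flow for the cost $|x-y|$, but do not analyse its long-time behaviour.

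**Convergence of the flow.** Carlier et al. (2024, §4.2) proved well-posedness on compact domains and raised the question of convergence. Han et al. (2026) proved well-posedness on $\mathbb R^d$ for compactly supported data. The known results on the question are as follows.

- A stationary measure with a smooth positive density on a connected domain equals the target (He et al., 2026). This does not exclude singular limits.
- If source and target are both Gaussian, the flow converges to the target when the source is nondegenerate, and may fail to otherwise (Hardion and Lacombe, 2026). In their Section 6, these authors propose that a density for the source should suffice in general.
- For compactly supported data and an absolutely continuous source, Feng (2026) proved that $\limsup_{t\to\infty}W_2^2(\alpha_t,\beta)<5.013\,\varepsilon d$. Whether the left-hand side is always zero was left open.

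### 1.2 Using convexity to build stable equilibria

Convexity along mixtures has a consequence that works against convergence. Suppose that each atom of a discrete measure $\alpha$ sits at the bottom of a well of $\varphi_{\alpha,\beta}$. Every small displacement of mass, including the splitting of an atom, then increases the linearized loss. By convexity it increases the loss itself. The wells may have different depths, but the flow cannot carry mass from one to another.

The difficulty is to find such a pair $(\alpha,\beta)$, since $\varphi_{\alpha,\beta}$ is defined by two nonlinear systems. In the variables of Feydy et al., it is the logarithm of a ratio of two Gaussian mixtures, and the denominator can be chosen freely. The search then reduces to a question about local minima of polynomials.

### 1.3 Contributions

Our main result answers the question in the negative.

**Theorem 1.** *Let $d\ge2$, $\varepsilon>0$ and $\eta>0$, and let $\mathcal X\subset\mathbb R^d$ be compact and convex with nonempty interior. There is a weakly open and dense subset $\mathcal O_\eta$ of the probability measures $\mathcal M_1^+(\mathcal X)$ with the following property. For each $\beta\in\mathcal O_\eta$, there are constants $\delta,\lambda>0$ and a probability measure $\alpha^*$, finitely supported in the interior of $\mathcal X$, such that $0<W_2(\alpha^*,\beta)<\eta$ and:*

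*(i) If $W_\infty(\alpha_0,\alpha^*)<\delta$, the flow with target $\beta$ stays in the interior of $\mathcal X$ and*

$$W_2(\alpha_t,\alpha^*)\le e^{-\lambda t}\,W_2(\alpha_0,\alpha^*).$$

*(ii) If $\alpha_0\in\mathcal P_2$ and $\beta'\in\mathcal M_1^+(\mathcal X)$ satisfy $W_2(\alpha_0,\alpha^*)+W_2(\beta',\beta)<\delta$, the flow with target $\beta'$ satisfies*

$$\inf_{t\ge0}\mathsf d(\alpha_t,\beta')\ge\delta\qquad\text{and}\qquad\inf_{t\ge0}S_\varepsilon(\alpha_t,\beta')>0.$$

Part (ii) covers sources whose density is smooth and positive on all of $\mathbb R^d$. In part (i) the boundary of $\mathcal X$ is never reached, so the result also applies to the no-flux problem of Carlier et al.

Our second result shows that the convergence theorem of Hardion and Lacombe needs Gaussianity of the target only.

**Theorem 2.** *Let $d\ge1$ and $\varepsilon>0$. Let $\beta$ be a Gaussian measure, possibly degenerate, whose covariance has largest eigenvalue $b_{\max}$. For every absolutely continuous $\alpha_0\in\mathcal P_2$, both $S_\varepsilon(\alpha_t,\beta)$ and $W_2(\alpha_t,\beta)$ tend to $0$. If $\beta$ is nondegenerate, then*

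$$S_\varepsilon(\alpha_t,\beta)\le\frac{2\,b_{\max}\,\mathrm{KL}(\alpha_0|\beta)}{t}\qquad\text{for all }t>0.\tag{2}$$

Both statements involve unbounded supports, so we also prove that (1) is well posed for every source in $\mathcal P_2$ and the targets above. Sections 2 and 3 prove the two theorems. Section 4 draws some consequences, among them the optimality of the order $\varepsilon d$ in Feng's bound.

## 2 Proof of Theorem 1

The dilation $x\mapsto x/\sqrt\varepsilon$ maps the flow with parameter $\varepsilon$ to the flow with parameter $1$. It divides $S_\varepsilon$, $W_2^2$ and covariances by $\varepsilon$, and preserves time and relative entropy. We therefore take $\varepsilon=1$ in all proofs and drop the index. Appendix A states the classical results that we use, and Appendix B contains the deferred proofs.

### 2.1 Properties of the Sinkhorn flow

**Kernel norms.** Let $h(x)=(2/\pi)^{d/4}e^{-|x|^2}$, so that

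$$k(x,y):=e^{-C(x,y)}=\int h(w-x)\,h(w-y)\,dw.\tag{3}$$

For positive measures, write $k\star\mu=\int k(\cdot,y)\,d\mu(y)$ and $\langle\mu,\mu'\rangle_k=\langle\mu,k\star\mu'\rangle$. By (3), this is the $L^2$ inner product of the convolutions $h\star\mu$ and $h\star\mu'$. We denote the associated norm by $\|\cdot\|_k$.

**The change of variables.** Call a target *admissible* if it is compactly supported or Gaussian. For $\alpha\in\mathcal P_2$ and admissible $\beta$, set

$$\mu_\alpha=e^{f_\alpha}\alpha,\qquad u_\alpha=k\star\mu_\alpha,\qquad\nu=e^{g_{\alpha,\beta}}\beta.$$

The marginal constraints give $f_\alpha=-\log u_\alpha$ and $f_{\alpha,\beta}=-\log(k\star\nu)$, $\alpha$-almost everywhere. As usual, these formulas define the potentials on all of $\mathbb R^d$. Thus

$$\alpha=u_\alpha\,\mu_\alpha,\qquad\|\mu_\alpha\|_k=1,\qquad\varphi_{\alpha,\beta}=\log\frac{k\star\mu_\alpha}{k\star\nu}.\tag{4}$$

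Throughout, $(X,Y)$ and $(X,X')$ follow the optimal plans for $(\alpha,\beta)$ and $(\alpha,\alpha)$. Given $X=x$, the laws of $Y$ and $X'$ are proportional to $k(x,\cdot)\,\nu$ and $k(x,\cdot)\,\mu_\alpha$. The next statement extends to $\mathcal P_2$ some facts that are known for compact supports.

**Proposition 1.** *Let $\alpha,\tilde\alpha,\alpha_n\in\mathcal P_2$ and let $\beta$ be admissible.*

*(a) The function $\varphi_{\alpha,\beta}$ is smooth and grows at most quadratically. For a constant $L$ depending only on $\beta$,*

$$v_{\alpha,\beta}(x)=\mathbb E[Y|X=x]-\mathbb E[X'|X=x],$$

$$\nabla v_{\alpha,\beta}(x)=\operatorname{Cov}(Y|X=x)-\operatorname{Cov}(X'|X=x)\preceq L\,\mathrm{Id}.$$

*(b) We have $S(\tilde\alpha,\beta)\ge S(\alpha,\beta)+\langle\tilde\alpha-\alpha,\varphi_{\alpha,\beta}\rangle$.*

*(c) Let $\alpha_n\rightharpoonup\alpha$. Suppose that $\beta_n\rightharpoonup\beta$ with supports in a fixed compact set, or that $\beta_n=\beta$ is Gaussian. Then $u_{\alpha_n}\to u_\alpha$ and $v_{\alpha_n,\beta_n}\to v_{\alpha,\beta}$ in $C^\infty_{\rm loc}$.*

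*(d) We have $S(\alpha,\beta)\ge0$, and $S(\alpha_n,\beta)\to0$ implies $W_2(\alpha_n,\beta)\to0$.*

**Proposition 2 (Well-posedness).** *For $\alpha_0\in\mathcal P_2$ and admissible $\beta$, equation (1) has a unique $W_2$-continuous distributional solution on $[0,\infty)$. It is $\alpha_t=(\Phi_t)_\#\alpha_0$, where $\Phi_t$ is the flow map of $v_{\alpha_t,\beta}$, which is smooth and injective on $\mathbb R^d$. The loss $S(\alpha_t,\beta)$ is nonincreasing.*

The proofs are in Sections B.1 and B.2.

### 2.2 Traps and rigid sets

**Definition 1 (Trap).** A finitely supported probability measure $\alpha^*$ is a *trap* for $\beta$ if, at each of its atoms, $\nabla\varphi_{\alpha^*,\beta}=0$ and $\nabla^2\varphi_{\alpha^*,\beta}\succ0$.

A trap differs from its target, because $\varphi_{\beta,\beta}$ is constant. The definition ignores how the potential reacts when mass moves. By convexity this reaction can only be stabilizing, which gives the following result (Section B.3).

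**Proposition 3 (Stability).** *Let $\alpha^*$ be a trap for $\beta\in\mathcal M_1^+(\mathcal X)$, supported in the interior of $\mathcal X$. Then (i) and (ii) of Theorem 1 hold for some $\delta,\lambda>0$. Moreover, every $\beta'\in\mathcal M_1^+(\mathcal X)$ close enough to $\beta$ has a trap with the same weights as $\alpha^*$, whose atoms tend to those of $\alpha^*$ as $\beta'\rightharpoonup\beta$.*

To construct traps, we choose $\alpha$ and $\nu$ first and deduce the target from them.

**Proposition 4.** *Let $\alpha$ be a probability measure and $\nu\ne0$ a positive measure, both finitely supported. Let $\beta$ be the second marginal of*

$$\pi=\frac{k(x,y)}{k\star\nu(x)}\,\alpha(dx)\,\nu(dy).$$

*Then $\varphi_{\alpha,\beta}=\log\big(u_\alpha/(k\star\nu)\big)$ up to a constant. If $\nu=\mu_\alpha$, then $\beta=\alpha$.*

*Proof.* The first marginal of $\pi$ is $\alpha$. The measures $\beta$ and $\nu$ have the same atoms, so $\nu=e^g\beta$ for some $g$. Hence $\pi=e^{f\oplus g-C}\alpha\otimes\beta$ with $f=-\log(k\star\nu)$, and $(f,g)$ is optimal by Section A.1. If $\nu=\mu_\alpha$, then $\pi=k\cdot\mu_\alpha\otimes\mu_\alpha$ is symmetric. ∎

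We will place the atoms of $\alpha$ in small clusters and take $\nu$ close to $\mu_\alpha$. On a small cluster, combinations of Gaussians behave like polynomials. This is the "flat limit" of kernel interpolation (Driscoll and Fornberg, 2002). The shape of the clusters comes from an algebraic fact.

**Definition 2 (Rigid set).** A finite set $Z\subset\mathbb R^d$ is *rigid* if the only polynomial $G$ of degree at most $8$ with $G=0$ and $\nabla G=0$ on $Z$ is the zero polynomial.

**Proposition 5.** *For every $d\ge2$, there are a polynomial $P$ of degree $8$ and a rigid set $Z$ of $4^d$ points such that $\nabla P=0$ and $\nabla^2P\succ0$ on $Z$.*

Section B.4 shows that, for every small $\kappa\ne0$, one can take

$$P(x)=\sum_ip(x_i)^2+\kappa\sum_{i\ne j}x_ix_j^2,\qquad p(t)=(t^2-1)(t^2-4).\tag{5}$$

Perturbing a sum of squares that vanishes on a grid is an old device, used by Hilbert and Robinson to build nonnegative polynomials that are not sums of squares (Reznick, 2007). Proposition 5 is the only step that needs $d\ge2$.

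### 2.3 Proof of the Theorem

Let $\mathcal O_\eta$ be the set of $\beta\in\mathcal M_1^+(\mathcal X)$ that have a trap $\alpha^*$ in the interior of $\mathcal X$ with $W_2(\alpha^*,\beta)<\eta$. By Proposition 3, this set is open and its elements satisfy (i) and (ii). To prove density, it suffices to approximate a measure $\beta^0=\sum_jw_j\delta_{y_j}$ with positive weights and finitely many distinct atoms in the interior of $\mathcal X$.

**The candidates.** Take $P$ and $Z$ from Proposition 5. Rigidity is the injectivity of a linear map, so it is an open condition. Choose disjoint closed balls $B_z$ centred at the points $z\in Z$, so small that $\nabla^2P\succ0$ on each of them and that any choice of one point per ball is rigid.

Let $\mathcal Z$ be the compact set of families $\zeta=(\zeta_{j,z})$ with $\zeta_{j,z}\in B_z$. For $\zeta\in\mathcal Z$ and small $s>0$, set

$$x_{j,z}=y_j+s\,\zeta_{j,z},\qquad\alpha=\sum_{j,z}\frac{w_j}{|Z|}\,\delta_{x_{j,z}},\qquad\mu_\alpha=\sum_{j,z}\mu_{j,z}\,\delta_{x_{j,z}}.$$

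By (4) and Proposition 1(c), $u_\alpha$ and the weights $\mu_{j,z}>0$ depend continuously on $\zeta$. Also, $u_\alpha\to u_{\beta^0}$ in $C^\infty_{\rm loc}$ as $s\to0$. This limit and all the estimates below are uniform in $\zeta\in\mathcal Z$.

**Recovering derivatives from a cluster.** Fix $j$ and a multi-index $n$ with $|n|\le8$. By rigidity, on polynomials $G$ of degree at most $8$, the number $\partial^nG(0)$ is a linear combination of the $G(\zeta_{j,z})$ and $\nabla G(\zeta_{j,z})$, $z\in Z$. The Moore–Penrose inverse gives coefficients that are continuous in $\zeta$.

For any smooth $G$, apply this combination to $s^{-|n|}G(y_j+s\,\cdot)$ and call the result $\Lambda_{j,n}G$. It involves only the values and gradients of $G$ at the atoms $x_{j,z}$. Taylor's formula gives

$$\Lambda_{j,n}G=\partial^nG(y_j)+O\big(s^{9-|n|}\,\|G\|_{C^9(\mathcal X)}\big).$$

Applying this to $k(x,\cdot)$ and its derivatives in $x$, we obtain

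$$\chi_{j,n}(x):=\frac{\Lambda_{j,n}[k(x,\cdot)]}{u_\alpha(x)}\ \xrightarrow{\ s\to0\ }\ \frac{\partial_y^nk(x,y_j)}{u_{\beta^0}(x)}\qquad\text{in }C^9(\mathcal X).\tag{6}$$

**Prescribing the wells.** Consider the square linear map that sends $\theta=(\theta_{j,n})$ to the derivatives of order at most $8$ of $\chi=\sum\theta_{j,n}\chi_{j,n}$ at the points $y_j$. By (6), it has a limit as $s\to0$.

This limit is invertible. If $\theta$ is in its kernel, then $F=\sum\theta_{j,n}\partial_y^nk(\cdot,y_j)$ has vanishing derivatives up to order $8$ at every $y_j$. The Fourier representation of $k$ gives

$$0=\sum_{j,n}\theta_{j,n}\,\partial^nF(y_j)=(2\pi)^{-d/2}\int\Big|\sum_{j,n}\theta_{j,n}(i\xi)^ne^{i\xi\cdot y_j}\Big|^2e^{-|\xi|^2/2}\,d\xi.$$

The functions $\xi^ne^{i\xi\cdot y_j}$ are linearly independent, so $\theta=0$.

For small $s$ we may therefore choose $\theta$, continuously in $\zeta$, so that the Taylor polynomial of order $8$ of $\chi$ at each $y_j$ is $s^8P((x-y_j)/s)$. The coefficients of this polynomial stay bounded as $s\to0$, because $\deg P=8$. Hence $\theta$ and $\|\chi\|_{C^9(\mathcal X)}$ stay bounded, and Taylor's formula gives

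$$s^{-8}\chi(y_j+s\,\cdot)=P+O(s)\qquad\text{in }C^2\big(\textstyle\bigcup_zB_z\big).\tag{7}$$

**Choosing the target.** Fix a small $s$. By construction there are scalars $c_{j,z}$ and vectors $e_{j,z}$, continuous in $\zeta$, such that

$$u_\alpha\,\chi=\sum_{j,z}\big[c_{j,z}\,k(\cdot,x_{j,z})+e_{j,z}\cdot\nabla_yk(\cdot,x_{j,z})\big].$$

For small $\tau>0$, the measure

$$\nu=\sum_{j,z}(\mu_{j,z}-\tau c_{j,z})\ \delta_{x_{j,z}-\tau e_{j,z}/\mu_{j,z}}$$

is positive and supported in $\mathcal X$. It satisfies $k\star\nu=u_\alpha(1-\tau\chi)+O_s(\tau^2)$ in $C^2(\mathcal X)$. Let $\beta$ be the target given by Proposition 4, so that $\varphi_{\alpha,\beta}=\tau\chi+O_s(\tau^2)$. With (7), this yields

$$P_j^\zeta:=\tau^{-1}s^{-8}\varphi_{\alpha,\beta}(y_j+s\,\cdot)=P+O(s)+O_s(\tau)\qquad\text{in }C^2\big(\textstyle\bigcup_zB_z\big).$$

**Placing the atoms in the wells.** Take $s$ small, and then $\tau$ small. For all $j$, $z$ and $\zeta$, we then have $\nabla^2P_j^\zeta\succ0$ on $B_z$ and $(x-z)\cdot\nabla P_j^\zeta(x)>0$ on $\partial B_z$. By Brouwer's theorem (Section A.4), the continuous field

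$$\zeta\mapsto\big(\nabla P_j^\zeta(\zeta_{j,z})\big)_{j,z}$$

vanishes at some $\zeta\in\mathcal Z$. For this $\zeta$, the measure $\alpha$ is a trap for $\beta$.

Finally, $W_2(\alpha,\beta^0)=O(s)$. For fixed $s$, the atoms and weights of $\beta$ are continuous in $(\tau,\zeta)$ and equal those of $\alpha$ at $\tau=0$. Thus $W_2(\alpha,\beta)\to0$ as $\tau\to0$, uniformly in $\zeta$. This gives elements of $\mathcal O_\eta$ arbitrarily close to $\beta^0$. ∎

## 3 Proof of Theorem 2

We show that the relative entropy decreases along the flow at a rate that controls the loss. Differentiating one functional along the gradient flow of another is the idea behind the flow interchange method of Matthes et al. (2009). Feng (2026) already used the entropy of $\alpha_t$ to bound time averages of $\operatorname{div}v$. Our new ingredient is Proposition 8, which has no error term of order $\varepsilon d$.

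### 3.1 Comparison with Gaussian plans

After an isometry, $\beta=\mathcal N(0,\operatorname{diag}(b_i))$. For $\alpha\in\mathcal P_2$, set

$$m_i=\mathbb EX_i,\qquad a_i=\operatorname{Var}X_i,\qquad c_i=\operatorname{Cov}(X_i,X_i'),\qquad r_i=\operatorname{Cov}(X_i,Y_i).$$

Let $\varrho(t)\ge0$ solve $\varrho^2+\varrho=t$, and let $\ell(a)=a/(1+\varrho(a^2))$. Then $\ell=\ell(a)\in[0,1)$ is increasing in $a$, and

$$a(1-\ell^2)=\ell,\qquad a\ell=\varrho(a^2)=\frac{\ell^2}{1-\ell^2},\qquad a-a\ell=\frac{\ell}{1+\ell}\le\frac12.\tag{8}$$

With $\ell_i=\ell(a_i)$, define the deficits

$$\delta_i=c_i-a_i\ell_i,\qquad\kappa_i=\varrho(a_ib_i)-r_i.$$

Both vanish when $\alpha$ is Gaussian with diagonal covariance. We write $I$ for mutual information, so that the entropic term of $\mathrm{OT}(\alpha,\beta)$ is $I(X;Y)$.

**Proposition 6 (Self-transport).** *For every $\alpha\in\mathcal P_2$, we have $0\le\delta_i\le\min(a_i,\frac12)$ and*

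$$\mathbb E\operatorname{Var}(X_i'|X)\le\ell_i(1-2\delta_i),\qquad I(X;X')\ge\sum_i\Big[\tfrac12\log(1+a_i\ell_i)-(2+4a_i\ell_i)\,\delta_i\Big].$$

The proof (Section B.5) uses the change of variables again. By (4), $(h\star\mu_\alpha)^2$ is a probability density, and we apply the Cramér–Rao and Stam inequalities to it. Zou et al. (2026) use a related midpoint construction to show that Gaussians maximize the information cost of a prescribed self-correlation. The bound $\delta_i\ge0$ is in the same spirit, while our bound on $I$ goes in the opposite direction.

**Proposition 7 (Transport to a Gaussian).** *For every $\alpha\in\mathcal P_2$, we have $r_i\ge0$, $\kappa_i\ge0$ and*

$$\mathbb E\operatorname{Var}(Y_i|X)\ge\frac{b_i}{1+r_i},\qquad I(X;Y)\le\sum_i\tfrac12\log(1+r_i).$$

The proof (Section B.6) applies covariance inequalities to the conditional laws of the plan, an idea of Chewi and Pooladian (2023).

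### 3.2 Entropy dissipation controls the loss

Let $\bar b_i=b_i$ if $b_i>0$, and $\bar b_i=1$ otherwise. Write $\gamma=\mathcal N(0,\operatorname{diag}(\bar b_i))=e^{-V}dx$, so that $\gamma=\beta$ in the nondegenerate case. Define

$$D(\alpha)=\langle\alpha,\ \operatorname{div}v_{\alpha,\beta}-\nabla V\cdot v_{\alpha,\beta}\rangle.$$

By Proposition 1(a), $D=\sum_iD_i$ with

$$D_i=\mathbb E\operatorname{Var}(Y_i|X)-\mathbb E\operatorname{Var}(X_i'|X)+(m_i^2+c_i-r_i)/\bar b_i.\tag{9}$$

**Proposition 8.** *For every $\alpha\in\mathcal P_2$,*

$$S(\alpha,\beta)\le2b_{\max}\,D(\alpha)+(2b_{\max}+3)\sum_{i:\,b_i=0}(m_i^2+a_i).$$

*Proof.* Let $\Gamma(t)=\varrho(t)-\frac12\log(1+\varrho(t))$, so that $\Gamma'=1/(2+2\varrho)$. By Section A.1, $\mathrm{OT}(\beta,\beta)=\sum_i(b_i-\Gamma(b_i^2))$. Expanding the two other costs gives

$$S(\alpha,\beta)=\sum_i\Big[\tfrac12m_i^2+\tfrac12c_i-r_i+\tfrac12\Gamma(b_i^2)\Big]+I(X;Y)-\tfrac12I(X;X').$$

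Propositions 6 and 7 then give $S(\alpha,\beta)\le\sum_iS_i$. Dropping the index on the right-hand side,

$$S_i=\tfrac12m^2+s+\kappa+(\tfrac32+2a\ell)\,\delta,\qquad s=\tfrac12\Gamma(a^2)+\tfrac12\Gamma(b^2)-\Gamma(ab).$$

Set

$$q=2\,\partial_as=\ell(a)-\frac{b}{1+\varrho(ab)}.$$

This is increasing in $a$, and $s=q=0$ at $a=b$. Hence $0\le2s\le(a-b)q$, and in particular $S_i\ge0$.

*Coordinates with $b>0$.* Since $a\ell-\varrho(ab)=aq$, inserting the two variance bounds in (9) gives

$$bD_i\ge m^2+(a-b)q+\kappa+(1+2b\ell)\,\delta.$$

Therefore

$$2bD_i-S_i\ge\tfrac32(a-b)q+2\ell\delta\,(2b-a).$$

The right-hand side is nonnegative if $a\le b$. If $a>b$, let $x=\sqrt{b/a}$. Then $b/(1+\varrho(ab))=x\,\ell(\sqrt{ab})\le x\ell$, so $(a-b)q\ge a\ell(1-x^2)(1-x)$. Since $2\delta\le1$, the right-hand side is at least

$$a\ell\delta\,\big[3(1-x^2)(1-x)+4x^2-2\big]=a\ell\delta\,\big[(x-\tfrac12)^2(3x+4)+\tfrac x4\big]\ge0.$$

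In both cases $0\le S_i\le2bD_i\le2b_{\max}D_i$.

*Coordinates with $b=0$.* Here $\kappa=0$, $2s\le a$, $\delta\le a$ and $2\ell\delta\le1$, so $S_i\le\frac12m^2+3a$. Also $D_i\ge-a$ by (9). Hence $S_i\le2b_{\max}D_i+(2b_{\max}+3)(m^2+a)$.

Summing over $i$ gives the result. ∎

### 3.3 Proof of the Theorem

Write $v_t=v_{\alpha_t,\beta}$. By Liouville's formula,

$$J_T(x):=\log\det\nabla\Phi_T(x)-V(\Phi_T(x))+V(x)=\int_0^T(\operatorname{div}v_t-\nabla V\cdot v_t)(\Phi_t(x))\,dt.$$

By Proposition 1(a), the $L^1(\alpha_0)$ norm of the integrand is controlled by second moments, which are bounded on $[0,T]$. Fubini's theorem and the injectivity of $\Phi_T$ give, respectively,

$$\langle\alpha_0,J_T\rangle=\int_0^TD(\alpha_t)\,dt\qquad\text{and}\qquad\langle\gamma,e^{J_T}\rangle\le1.\tag{10}$$

**The rate.** Let $\beta$ be nondegenerate and $\mathrm{KL}(\alpha_0|\beta)<\infty$. A change of variables gives $\frac{d\alpha_T}{d\beta}\circ\Phi_T=e^{-J_T}\frac{d\alpha_0}{d\beta}$. By the monotonicity of the loss, Proposition 8 and (10),

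$$T\,S(\alpha_T,\beta)\le\int_0^TS(\alpha_t,\beta)\,dt\le2b_{\max}\big[\mathrm{KL}(\alpha_0|\beta)-\mathrm{KL}(\alpha_T|\beta)\big].$$

This proves (2).

**The general case.** If $b_i=0$, then $\dot m_i=-m_i$ and $\dot a_i=-2c_i\le-2a_i\ell(a_i)$ along the flow. So $m_i^2+a_i\to0$ for these coordinates. Averaging Proposition 8 in time gives

$$S(\alpha_T,\beta)\le2b_{\max}\,\langle\alpha_0,J_T^+/T\rangle+o(1).$$

By (10), $\gamma(J_T>\theta T)\le e^{-\theta T}$ for every $\theta>0$. Since $\alpha_0\ll\gamma$, it follows that $J_T^+/T\to0$ in $\alpha_0$-probability. For $T\ge1$, we also have $J_T^+/T\le dL+V-\min V$, which is $\alpha_0$-integrable. Dominated convergence gives $S(\alpha_T,\beta)\to0$, and Proposition 1(d) gives $W_2(\alpha_T,\beta)\to0$. ∎

## 4 Consequences for measure fitting

**Regularity does not help.** Being open and dense, $\mathcal O_\eta$ contains $C_c^\infty$ densities, and also smooth densities bounded below on $\mathcal X$. Part (i) of Theorem 1 applies to $C_c^\infty$ mollifications of $\alpha^*$. Part (ii) applies to the Gaussian mixtures $\alpha^*\star\mathcal N(0,\sigma^2\mathrm{Id})$ with small $\sigma$.

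**Starting close does not help.** By Baire's theorem, $\bigcap_n\mathcal O_{1/n}$ is a dense $G_\delta$ subset of $\mathcal M_1^+(\mathcal X)$. For a target in this set, every $W_2$ neighbourhood contains smooth sources whose flow does not converge to it.

**More particles do not help.** Take $(\alpha_0,\beta')$ as in Theorem 1(ii), and replace each measure by the empirical measure of $N$ independent samples. These converge almost surely in $W_2$. So, almost surely, for all large $N$ the particle flow stays at distance at least $\delta$ from its empirical target at all times.

**The size of the error.** Feng's upper bound has the right order.

**Corollary 1.** *There is a universal constant $c>0$ such that, for all $d\ge2$ and $\varepsilon>0$, some pair of $C_c^\infty$ densities $\alpha_0,\beta$ satisfies*

$$\lim_{t\to\infty}W_2^2(\alpha_t,\beta)\ge c\,\varepsilon d\qquad\text{and}\qquad\lim_{t\to\infty}S_\varepsilon(\alpha_t,\beta)\ge c\,\varepsilon d.$$

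*Proof.* By scaling, take $\varepsilon=1$. Fix a $C_c^\infty$ target with a trap in dimension $2$, and another in dimension $3$. Split $\mathbb R^d$ into at least $d/3$ factors of dimension $2$ or $3$. Let $\beta$ and $\alpha^*$ be the corresponding products.

Potentials add over products, so $\alpha^*$ is a trap for $\beta$. The quantities $W_2^2(\alpha^*,\beta)$ and $S(\alpha^*,\beta)$ also add, so both are at least $cd$. By Proposition 3, the flow from a fine mollification of $\alpha^*$ converges to $\alpha^*$ in $W_2$. This gives the first bound, and Proposition 1(b) at $\alpha^*$ gives the second. ∎

## 5 Conclusion

A density for the source does not ensure that the Sinkhorn flow reaches its target. In dimension two and above, stable wrong equilibria exist for an open dense set of targets on a convex body. Gaussian targets are reached from every absolutely continuous source in $\mathcal P_2$. Both results come from writing self-transport in the variable $\mu=e^{f/\varepsilon}\alpha$.

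Our traps are obtained by perturbation, and we do not estimate the size of their basins or the constant $c$. Genericity refers to the weak topology, so Theorem 1 does not decide the case of a given target, such as the uniform measure on a cube. We also do not treat non-Gaussian targets on the line, or decide whether a nondegenerate Gaussian source can be trapped.

## A Standard results

### A.1 Entropic transport

For $\alpha,\beta\in\mathcal P_2$, the optimal plan is unique and equals $e^{f\oplus g-C}\alpha\otimes\beta$, with $f\in L^1(\alpha)$ and $g\in L^1(\beta)$. The pair $(f,g)$ is unique almost everywhere up to opposite constants, and $\mathrm{OT}(\alpha,\beta)=\langle\alpha,f\rangle+\langle\beta,g\rangle$. Conversely, a coupling of this form with real measurable $f,g$ is optimal (Nutz, 2022, Theorems 2.1 and 4.2). For all integrable $f$ and $g$, the Gibbs variational inequality gives

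$$\mathrm{OT}(\alpha,\beta)\ge\langle\alpha,f\rangle+\langle\beta,g\rangle-\log\langle\alpha\otimes\beta,e^{f\oplus g-C}\rangle.\tag{11}$$

The characterization shows that optimal plans commute with products and with translations of either marginal. It also shows that the self-transport plan of $\mathcal N(0,b)$ on $\mathbb R$ is Gaussian with correlation $\ell(b)$. Its cost is $b-\Gamma(b^2)$, and its potential is $\frac12(1-\ell(b))x^2$ plus a constant.

### A.2 Laplace transforms

For a positive measure $\nu\neq0$, the function $e^{|x|^2/2}\,k\star\nu(x)$ is the Laplace transform of $e^{-|y|^2/2}\nu$. If a Laplace transform is finite everywhere, its logarithm is smooth and convex. The gradient and Hessian of this logarithm are the mean and covariance of the tilted probability measure.

Suppose that Laplace transforms of positive measures converge pointwise to that of a positive measure, and that all of them are finite everywhere. Then the convergence holds in $C^\infty_{\rm loc}$ (Vitali's theorem), and the measures converge weakly (the continuity theorem).

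### A.3 Entropy and covariance inequalities

Let $U$ have a smooth positive density $p$, a finite second moment and finite Fisher informations $\mathcal J_i=\mathbb E[(\partial_i\log p(U))^2]$. Its differential entropy $H(U)$ satisfies

$$\sum_i\tfrac12\log(2\pi e/\mathcal J_i)\le H(U)\le\sum_i\tfrac12\log(2\pi e\operatorname{Var}U_i).\tag{12}$$

The lower bound is Stam's isoperimetric inequality, after rescaling the coordinates (Dembo et al., 1991). By Jensen's inequality, (12) also holds for conditional entropies, with averaged conditional Fisher informations and variances.

A probability measure with a log-concave density with respect to a Gaussian has covariance at most that of the Gaussian (Brascamp and Lieb, 1976).

### A.4 Fixed points and evolution equations

**Zeros of vector fields.** Let $F=(F_l)$ be a continuous field on a finite product of closed Euclidean balls with centres $o_l$. Suppose that $F_l(z)\cdot(z_l-o_l)>0$ whenever $z_l$ is on the boundary of its ball. Then $F$ has a zero. This follows from Brouwer's theorem applied to the projection of $z-F(z)$ on the product.

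**Monotone evolutions.** Let $\mathcal V$ be a norm-to-weak continuous map from a Hilbert space to itself, with $\langle\mathcal VX-\mathcal V\tilde X,X-\tilde X\rangle\le L\|X-\tilde X\|^2$. Then $\dot X=\mathcal VX$ has a unique locally Lipschitz solution on $[0,\infty)$ from each initial point (Brezis, 1973, Proposition 2.4 and Theorem 3.17).

**Characteristics.** Consider a weakly continuous probability solution of $\partial_t\alpha_t+\operatorname{div}(\alpha_tv_t)=0$ on $[0,T]$. Suppose that $v_t$ is locally bounded and locally Lipschitz uniformly in $t$, and that $\int_0^T\langle\alpha_t,|v_t|\rangle\,dt<\infty$. Then $\alpha_t$ is the image of $\alpha_0$ under the flow of $v$ (Ambrosio et al., 2008, Proposition 8.1.8).

## B Proofs

### B.1 Proof of Proposition 1

Since $u_\alpha(x)=\langle\delta_x,\mu_\alpha\rangle_k$ and $\|\delta_x-\delta_y\|_k\le|x-y|$, the Cauchy–Schwarz inequality shows that $0<u_\alpha\le1$ and that $u_\alpha$ is $1$-Lipschitz. In particular, $\mu_\alpha$ gives mass at most $e^{1/2}$ to every unit ball.

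**(a)** If $\beta$ is supported in the ball of radius $R$ about the origin, then $k\star\nu$ is finite and $\operatorname{Cov}(Y|X=x)\preceq R^2\,\mathrm{Id}$.

If $\beta$ is Gaussian, then $k(x,\cdot)\,\nu$ is proportional to $e^{x\cdot y-\Psi(y)}\beta(dy)$, where

$$\Psi(y)=\log\int e^{x\cdot y+f_{\alpha,\beta}(x)-|x|^2/2}\,d\alpha(x).\tag{13}$$

This convex function is finite $\beta$-almost everywhere, hence on the whole affine support of $\beta$. It is bounded below there by an affine function, so $k\star\nu$ is finite everywhere. The Brascamp–Lieb inequality gives $\operatorname{Cov}(Y|X=x)\preceq b_{\max}\mathrm{Id}$.

Smoothness and the formulas for $v$ follow from Section A.2. The potential $f_{\alpha,\beta}$ has a bounded Hessian, while $f_\alpha\ge0$ and $\nabla^2f_\alpha\preceq\mathrm{Id}$. So both grow at most quadratically.

**(b)** Apply (11) to $(\tilde\alpha,\beta)$ with the potentials of $(\alpha,\beta)$. The logarithm vanishes, so

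$$\mathrm{OT}(\tilde\alpha,\beta)\ge\mathrm{OT}(\alpha,\beta)+\langle\tilde\alpha-\alpha,f_{\alpha,\beta}\rangle.$$

The Jensen and Cauchy–Schwarz inequalities give

$$\langle\tilde\alpha,f_{\tilde\alpha}-f_\alpha\rangle\le\log\langle\mu_{\tilde\alpha},\mu_\alpha\rangle_k\le0.\tag{14}$$

Since $\frac12\mathrm{OT}(\alpha,\alpha)=\langle\alpha,f_\alpha\rangle$, and likewise for $\tilde\alpha$, these two bounds give (b).

**(c)** It suffices to show that every subsequence has a further subsequence with the stated limits. The optimal plans are tight, so their vague limits are couplings of the limit marginals.

*Self-transport.* Choose a compact set $K$ such that each plan $k\cdot\mu_{\alpha_n}\otimes\mu_{\alpha_n}$ gives mass at least $\frac14$ to $K\times K$. Then $\mu_{\alpha_n}(K)\ge\frac12$, so the $u_{\alpha_n}$ are locally uniformly bounded away from zero. By Ascoli's theorem, a subsequence converges locally uniformly to some $u>0$. Thus $\mu_{\alpha_n}\to\alpha/u$ vaguely.

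The limit plan $k\cdot(\alpha/u)\otimes(\alpha/u)$ is optimal by Section A.1, so $\alpha/u=\mu_\alpha$. Hence

$$\liminf\,\langle\mu_{\alpha_n},\mu_\alpha\rangle_k=\liminf\,\langle\mu_{\alpha_n},u_\alpha\rangle\ge\langle\mu_\alpha,u_\alpha\rangle=1.$$

It follows that $\sup|u_{\alpha_n}-u_\alpha|\le\|\mu_{\alpha_n}-\mu_\alpha\|_k\to0$. Section A.2 upgrades this to $C^\infty_{\rm loc}$.

*Transport to the target.* Write the optimal plan of $(\alpha_n,\beta_n)$ as $e^{x\cdot y-\Theta_n(x)}\alpha_n\otimes\hat\nu_n$, where $\hat\nu_n$ is a probability measure with log-Laplace transform $\Theta_n$. By (a), $0\preceq\nabla^2\Theta_n\preceq L\,\mathrm{Id}$ with $L$ independent of $n$. Moreover, $\langle\alpha_n,|\nabla\Theta_n|^2\rangle\le\langle\beta_n,|y|^2\rangle$ is bounded. As $(\alpha_n)$ is tight, $\nabla\Theta_n(0)$ is bounded.

The $\hat\nu_n$ therefore have uniformly bounded exponential moments of every order. Along a subsequence, $\hat\nu_n\rightharpoonup\hat\nu$ and $\Theta_n\to\Theta$ in $C^\infty_{\rm loc}$, where $\Theta$ is the log-Laplace transform of $\hat\nu$. The limit plan is $e^{x\cdot y-\Theta(x)}\alpha\otimes\hat\nu$. Its second marginal $\beta$ is equivalent to $\hat\nu$, so it is optimal by Section A.1. Hence $\nabla f_{\alpha_n,\beta_n}=x-\nabla\Theta_n$ converges to $x-\nabla\Theta=\nabla f_{\alpha,\beta}$.

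**(d)** Apply (11) with $f=g=f_\beta$, and then (14):

$$S(\alpha,\beta)\ge\langle\alpha,f_\beta-f_\alpha\rangle\ge-\log\langle\mu_\alpha,\mu_\beta\rangle_k\ge\tfrac12\|\mu_\alpha-\mu_\beta\|_k^2.$$

On compact spaces, the resulting bound appears in Séjourné et al. (2019). If $S(\alpha_n,\beta)\to0$, then $u_{\alpha_n}\to u_\beta$ uniformly. By Section A.2, $\mu_{\alpha_n}\to\mu_\beta$ vaguely, so $\alpha_n\rightharpoonup\beta$ by (4).

It remains to control the tails. Let $\vartheta(t)=t+e^{-t}-1\ge0$. Since $\langle\alpha,e^{f_\alpha-f_\beta}\rangle\le1$, we have $\langle\alpha,\vartheta(f_\beta-f_\alpha)\rangle\le S(\alpha,\beta)$. The bounds $t-1\le\vartheta(t)$ and $1+t\le e^t$ give

$$\tfrac12f_\beta\le\vartheta(f_\beta-f_\alpha)+e^{f_\alpha-f_\beta/2}.$$

Therefore

$$\tfrac12\int_{|x|>R}f_\beta\,d\alpha_n\le S(\alpha_n,\beta)+\int_{|x|>R}e^{-f_\beta/2}\,d\mu_{\alpha_n}.$$

For admissible $\beta$, we have $f_\beta\ge c|x|^2-c'$ with $c>0$. By the bound on unit balls, the last integral tends to $0$ as $R\to\infty$, uniformly in $n$. So $|x|^2$ is uniformly integrable under $(\alpha_n)$, and $W_2(\alpha_n,\beta)\to0$. ∎

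### B.2 Proof of Proposition 2

We use the classical lift of the flow to a space of random variables; see Cavagnari et al. (2023). On $\mathcal H=L^2(\alpha_0;\mathbb R^d)$, set $\mathcal VX=v_{\operatorname{law}(X),\beta}(X)$.

By Proposition 1(a), $\|\mathcal VX\|\le\|X\|+\langle\beta,|y|^2\rangle^{1/2}$. If $X_n\to X$ in $\mathcal H$, then $\mathcal VX_n\to\mathcal VX$ in probability by Proposition 1(c), hence weakly in $\mathcal H$. For $X,\tilde X$ with laws $\alpha,\tilde\alpha$, Proposition 1(b) and the bound $\nabla^2\varphi_{\alpha,\beta}\succeq-L\,\mathrm{Id}$ give

$$S(\tilde\alpha,\beta)-S(\alpha,\beta)\ge-\langle\mathcal VX,\tilde X-X\rangle-\tfrac L2\|\tilde X-X\|^2.\tag{15}$$

Adding the same inequality with the roles exchanged gives the one-sided Lipschitz condition of Section A.4. So $\dot X_t=\mathcal VX_t$, $X_0=\mathrm{id}$, has a unique solution, and its law $\alpha_t$ solves (1).

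Along any $W_2$-continuous curve, $v_{\alpha_t,\beta}(x)$ and its space derivatives are continuous in $(t,x)$, and $\nabla v\preceq L\,\mathrm{Id}$. The flow $\Phi_t$ is therefore defined for all $t\ge0$, smooth and injective. By Section A.4, any $W_2$-continuous solution equals $(\Phi_t)_\#\alpha_0$ for the flow of its own velocity. Then $t\mapsto\Phi_t$ is a locally Lipschitz solution of the equation in $\mathcal H$, which proves uniqueness.

Finally, (15) shows that $t\mapsto S(\alpha_t,\beta)$ is locally Lipschitz. Difference quotients on both sides of $t$ show that its derivative is $-\|\mathcal VX_t\|^2$ almost everywhere. ∎

### B.3 Proof of Proposition 3

Write $\alpha^*=\sum_lp_l\delta_{x_l}$. Choose $r,\lambda>0$ such that the closed balls $B_l=\bar B(x_l,r)$ are disjoint, lie in the interior of $\mathcal X$, and satisfy $\nabla^2\varphi_{\alpha^*,\beta}\succeq2\lambda\,\mathrm{Id}$ on $K=\bigcup_lB_l$. Below, $\alpha$ ranges over $\mathcal P_2$ and $\beta'$ over $\mathcal M_1^+(\mathcal X)$.

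By Proposition 1(c), there is $0<\rho<\frac13\mathsf d(\alpha^*,\beta)$ such that, whenever $\mathsf d(\alpha,\alpha^*)\le\rho$ and $\mathsf d(\beta',\beta)\le\rho$,

$$\nabla^2\varphi_{\alpha,\beta'}\succ0\ \text{ on }K,\qquad(x-x_l)\cdot v_{\alpha,\beta'}(x)<0\ \text{ on }\partial B_l.\tag{16}$$

Define

$$\omega(\sigma)=\sup\Big\{\sup_K|v_{\alpha,\beta'}-v_{\tilde\alpha,\beta}|\ :\ \tilde\alpha\in\mathcal M_1^+(K),\ \mathsf d(\alpha,\tilde\alpha)\le\sigma,\ \mathsf d(\beta',\beta)\le\sigma\Big\}.$$

Proposition 1(c) and the compactness of $\mathcal M_1^+(K)$ show that $\omega(\sigma)\to0$ as $\sigma\to0$.

**A restoring force.** Let $X^*$ have law $\alpha^*$. Let $\tilde X$ have law $\tilde\alpha$, with $|\tilde X-X^*|\le r$ and $\mathsf d(\tilde\alpha,\alpha^*)\le\rho$. Then

$$-\mathbb E\big[(\tilde X-X^*)\cdot v_{\tilde\alpha,\beta}(\tilde X)\big]\ge\langle\tilde\alpha-\alpha^*,\varphi_{\tilde\alpha,\beta}\rangle\ge\langle\tilde\alpha-\alpha^*,\varphi_{\alpha^*,\beta}\rangle\ge\lambda\,\mathbb E|\tilde X-X^*|^2.\tag{17}$$

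The first inequality is the convexity of $\varphi_{\tilde\alpha,\beta}$ on each ball. The second is Proposition 1(b), applied in both directions. The third follows from the definition of a trap and the choice of $\lambda$.

**Persistence.** For $z=(z_l)$, let $\alpha_z=\sum_lp_l\delta_{z_l}$, and use the inner product $\sum_lp_l\,z_l\cdot z_l'$. Take $\varsigma\le\rho$ so small that $\|z-x\|\le\varsigma$ implies $z_l\in B_l$ for all $l$. Suppose that $\mathsf d(\beta',\beta)\le\sigma\le\rho$, with $\omega(\sigma)<\lambda\varsigma$. On the sphere $\|z-x\|=\varsigma$, (17) gives

$$\sum_lp_l\,(z_l-x_l)\cdot\nabla\varphi_{\alpha_z,\beta'}(z_l)\ge\lambda\varsigma^2-\omega(\sigma)\,\varsigma>0.$$

By Section A.4, the field $(\nabla\varphi_{\alpha_z,\beta'}(z_l))_l$ vanishes at some $z$ in the ball. By (16), $\alpha_z$ is a trap for $\beta'$. Since $\varsigma$ is arbitrarily small, this proves the last claim of the proposition.

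**Proof of (ii).** Choose $\delta\le r^2$ such that $\delta+\max(\delta,\omega(\delta)/\lambda)<\rho/2$. Let $(X_0,X^*)$ be a $W_2$-optimal coupling of $\alpha_0$ and $\alpha^*$, and let $A=\{|X_0-X^*|<r\}$. By Markov's inequality, $\mathbb P(A^c)\le\delta$.

Set $\tilde X_t=\Phi_t(X_0)$ on $A$ and $\tilde X_t=X^*$ on $A^c$. Its law $\tilde\alpha_t$ satisfies $\mathsf d(\alpha_t,\tilde\alpha_t)\le\delta$. Let $e(t)=\|\tilde X_t-X^*\|_{L^2}$, and let $T\in(0,\infty]$ be the first time at which $\mathsf d(\alpha_t,\alpha^*)=\rho/2$.

Up to time $T$, (16) keeps the particles of $A$ in their balls, and $\mathsf d(\tilde\alpha_t,\alpha^*)\le\rho$. So (17) gives

$$\tfrac12\tfrac{d}{dt}e^2=\mathbb E\big[(\tilde X_t-X^*)\cdot v_{\alpha_t,\beta'}(\tilde X_t)\big]\le-\lambda e^2+\omega(\delta)\,e.\tag{18}$$

Hence $e\le\max(\delta,\omega(\delta)/\lambda)$, and $\mathsf d(\alpha_t,\alpha^*)\le\delta+e$ stays below a constant smaller than $\rho/2$. Thus $T=\infty$. The triangle inequality gives $\mathsf d(\alpha_t,\beta')\ge\rho\ge\delta$ for all $t$. Proposition 1(d) then gives $\inf_tS(\alpha_t,\beta')>0$.

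**Proof of (i).** Decrease $\delta$ so that $\delta<r$. A coupling with $|X_0-X^*|<\delta$ sends each point to its nearest atom, so it is $W_2$-optimal. In the argument above we now have $\mathbb P(A)=1$, $\tilde\alpha_t=\alpha_t$ and $\beta'=\beta$. The support stays in $K$, and (18) holds without its last term. Therefore $W_2(\alpha_t,\alpha^*)\le e(t)\le e^{-\lambda t}W_2(\alpha_0,\alpha^*)$. ∎

### B.4 Proof of Proposition 5

Write (5) as $P=\sum_ip(x_i)^2+\kappa Q$, where $Q=\sum_{i\ne j}x_ix_j^2$ is a sum over ordered pairs. Let $\mathcal R=\{\pm1,\pm2\}$ be the set of roots of $p$.

For $\kappa=0$, each $z\in\mathcal R^d$ is a critical point with Hessian $\operatorname{diag}(2p'(z_i)^2)\succ0$. By the implicit function theorem, it continues to a nondegenerate local minimizer

$$z^\kappa=z+\kappa\dot z+O(\kappa^2),\qquad\dot z_j=-\frac{\partial_jQ(z)}{2p'(z_j)^2}.$$

We show that $Z=\{z^\kappa:z\in\mathcal R^d\}$ is rigid for all small $\kappa\ne0$.

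**Division by $p$.** Call a polynomial *reduced* if it has degree at most $3$ in each variable. Evaluation on the grid $\mathcal R^d$ is a linear isomorphism on reduced polynomials. By Euclidean division, every $G$ of degree at most $8$ can be written uniquely as

$$G=G_0+\sum_ip(x_i)\,G_i+\sum_{i,j}A_{ij}\,p(x_i)\,p(x_j).$$

Here $A$ is a constant symmetric matrix, $G_0,\dots,G_d$ are reduced, and $\deg G_i\le4$ for $i\ge1$. On the grid,

$$G(z)=G_0(z),\qquad\partial_iG(z)=\partial_iG_0(z)+p'(z_i)\,G_i(z).\tag{19}$$

**Passing to the limit.** Suppose that, along a sequence $0\ne\kappa\to0$, there are polynomials $G^\kappa$ of degree at most $8$ and unit norm that vanish with their gradient at every $z^\kappa$. Taylor's formula at $z^\kappa$ gives

$$G^\kappa(z)=O(\kappa^2),\qquad\nabla G^\kappa(z)=-\kappa\,\nabla^2G^\kappa(z)\,\dot z+O(\kappa^2).$$

By (19), $G_0^\kappa=O(\kappa^2)$ and $G_i^\kappa=O(\kappa)$ for $i\ge1$. Along a subsequence, $A^\kappa\to A$ and $G_i^\kappa/\kappa\to H_i$, where $H_i$ is reduced of degree at most $4$. The normalization forces $A\ne0$.

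The Hessian $\nabla^2G^\kappa(z)$ tends to $\big(2A_{ij}p'(z_i)p'(z_j)\big)_{ij}$. Dividing the gradient identity by $\kappa$ and using (19), we obtain

$$H_i(z)=\sum_jA_{ij}\frac{\partial_jQ(z)}{p'(z_j)}=\sum_jA_{ij}\sum_{l\ne j}\frac{z_l^2+2z_jz_l}{p'(z_j)}\qquad(z\in\mathcal R^d).$$

**A contradiction in degree five.** Let $w_0$ and $w_1$ be the polynomials of degree at most $3$ that agree on $\mathcal R$ with $1/p'(t)$ and $t/p'(t)$. Then

$$H_i=\sum_jA_{ij}\sum_{l\ne j}\big[w_0(x_j)\,x_l^2+2w_1(x_j)\,x_l\big],$$

because both sides are reduced and agree on the grid. By Lagrange's formula, the coefficient of $t^3$ in $w_0$ is $\bar w=\sum_{t\in\mathcal R}p'(t)^{-2}>0$. The homogeneous part of degree $5$ of $H_i$ is therefore

$$\bar w\sum_jA_{ij}\sum_{l\ne j}x_j^3x_l^2.$$

It must vanish, since $\deg H_i\le4$. The monomials are distinct, and the inner sum is nonempty because $d\ge2$. Hence $A=0$, a contradiction. ∎

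### B.5 Proof of Proposition 6

By translation, assume that $\alpha$ is centred. We drop the index $i$ from $a$, $c$, $\ell$ and $\delta$.

**The midpoint.** Let $M=\frac12(X+X'+N)$, where $N$ is an independent standard Gaussian vector. By (3), the law of $(X,X',M)$ is

$$h(w-x)\,h(w-x')\,\mu_\alpha(dx)\,\mu_\alpha(dx')\,dw.$$

So $M$ has density $\psi^2$, where $\psi=h\star\mu_\alpha$. Given $M$, the variables $X$ and $X'$ are independent with the same law. In particular, $c=\mathbb E\big[\mathbb E[X_i|M]^2\big]\in[0,a]$.

The score of $M$ is $\nabla\log\psi^2(M)=4\,\mathbb E[X-M|M]$. By conditional independence,

$$\mathcal J_i=16\,\mathbb E[(X_i-M_i)(X_i'-M_i)]=4(1-2a+2c).$$

Direct computation gives $\mathbb EM_i^2=\frac14(1+2a+2c)$ and $4\,\mathbb E[M_i(X_i-M_i)]=-1$. By Cauchy–Schwarz,

$$1\le\mathcal J_i\,\mathbb EM_i^2=(1+2c)^2-4a^2.$$

Thus $c^2+c\ge a^2$, which means $\delta\ge0$. From $c\le a$ and (8), we get $\delta\le a-a\ell\le\min(a,\frac12)$. Using (8) again,

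$$\mathbb E\operatorname{Var}(X_i'|X)\le\mathbb E(X_i'-\ell X_i)^2=a(1+\ell^2)-2\ell c=\ell(1-2\delta).$$

**Mutual information.** The density of $M$ and its conditional densities are

$$p(w)=\psi(w)^2,\qquad p(w|x)=\frac{h(w-x)\,\psi(w)}{u_\alpha(x)},\qquad p(w|x,x')=\frac{h(w-x)\,h(w-x')}{k(x,x')}.$$

They are mixtures of Gaussians with covariance $\frac14\mathrm{Id}$, and $M$ has a finite second moment. So their logarithms are integrable. The density of the plan with respect to $\alpha\otimes\alpha$ is

$$\frac{k(x,x')}{u_\alpha(x)\,u_\alpha(x')}=\frac{p(w|x)\,p(w|x')}{p(w)\,p(w|x,x')}.$$

Taking logarithms and expectations gives

$$I(X;X')=H(M)+H(M|X,X')-2H(M|X).$$

Here $H(M|X,X')=\frac d2\log(2\pi e/4)$, and $\mathbb E\operatorname{Var}(M_i|X)\le\frac14(1+\ell)$. Apply the lower bound in (12) to $H(M)$ and the upper bound to $H(M|X)$. With (8), this gives

$$I(X;X')\ge-\tfrac12\sum_i\log\big[(1+\ell)^2(1-2a+2c)\big]=-\tfrac12\sum_i\log\Big[(1-\ell^2)\Big(1+2\delta\,\frac{1+\ell}{1-\ell}\Big)\Big].$$

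To conclude, use $(1-\ell^2)^{-1}=1+a\ell$, the bound $\log(1+t)\le t$, and

$$\frac{1+\ell}{1-\ell}\le\frac{2(1+\ell^2)}{1-\ell^2}=2+4a\ell.\qquad∎$$

### B.6 Proof of Proposition 7

Again assume that $\alpha$ is centred. If $b_i=0$, then $Y_i=0$ and $r_i=\kappa_i=0$, so this coordinate contributes nothing. We regard $Y$ as a vector in the span of the remaining coordinates.

On this space, the function $\Psi$ of (13) is smooth, with $\partial_i\Psi(Y)=\mathbb E[X_i|Y]$ and $\partial_{ii}\Psi(Y)=\operatorname{Var}(X_i|Y)$. These are in $L^2$ and $L^1$ respectively. Gaussian integration by parts gives

$$r_i=\mathbb E[Y_i\,\partial_i\Psi(Y)]=b_i\,\mathbb E\operatorname{Var}(X_i|Y)\ge0.$$

Comparison with the best linear predictor gives $\mathbb E\operatorname{Var}(X_i|Y)\le a_i-r_i^2/b_i$. Hence $r_i^2+r_i\le a_ib_i$, which means $\kappa_i\ge0$.

Given $X=x$, the law of $Y$ is proportional to $e^{x\cdot y-\Psi(y)}\beta(dy)$. Its score has components

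$$\sigma_i=X_i-\mathbb E[X_i|Y]-Y_i/b_i.$$

Since $X_i-\mathbb E[X_i|Y]$ is orthogonal to $Y_i$,

$$\mathbb E\sigma_i^2=(1+r_i)/b_i,\qquad\mathbb E[\sigma_iY_i]=-1.$$

An integrable score has mean zero, so $\mathbb E[\sigma_i|X]=0$ and $\mathbb E\big[\sigma_i(Y_i-\mathbb E[Y_i|X])\big]=-1$. The Cauchy–Schwarz inequality gives $\mathbb E\operatorname{Var}(Y_i|X)\ge b_i/(1+r_i)$.

Finally, the conditional form of (12) gives

$$H(Y|X)\ge\sum_{i:\,b_i>0}\tfrac12\log\frac{2\pi e\,b_i}{1+r_i}.$$

Subtracting this from $H(Y)=\sum_{i:\,b_i>0}\frac12\log(2\pi e\,b_i)$ gives the bound on $I(X;Y)$. ∎
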